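\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\overset{D}{=}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Dual last passage times without RSK]{Dual last passage times \\ without the RSK correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisi, Cunden, Gibbons and Romik used the RSK and Burge correspondences to show that, for geometric or exponential weights, last passage times and their duals have the same joint law along the border strip of any Young diagram. We give a short, self-contained proof. Alternately adding and subtracting one unit of weight at the turns of the lowest geodesic raises one dual passage time on the strip and leaves the others unchanged. It follows that the dual times obey the usual last passage recursion in distribution. As a separate complement, we deduce from Hecke insertion the companion identity for the oriented swap process, which was conjectured by the same authors and first proved by Zhang.
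\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\emph{Last Passage Percolation} (LPP) with geometric or exponential weights has distributional symmetries that do not come from symmetries of the lattice. They are usually explained by passing to Young tableaux through the Robinson--Schensted--Knuth (RSK) correspondence and its relatives.

One such symmetry is the main theorem of Bisi, Cunden, Gibbons and Romik~\cite{BCGR}, which compares a vector of last passage times with a `dual' vector. The first vector is built by a simple recursion. Those authors point out that the law of the second must therefore satisfy the same recursion, but that no structure in the model was known to account for it. In this article we exhibit such a structure and use it to prove their theorem from the definitions.

\subsection{Models}
\label{subsec:models}

We draw the box $(i,j)$ in row $i$ and column $j$, with rows numbered from the top.

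\subsubsection*{Last passage percolation}
Let $(X_{i,j})_{i,j\ge1}$ be i.i.d.\ non-negative weights. The \emph{LPP time} $L(i,j;i',j')$ is the largest total weight of a nearest-neighbor path of minimal length from $(i,j)$ to $(i',j')$, endpoints included. The two pairs of opposite corners of the rectangle $[1,i]\times[1,j]$ give an LPP time and a \emph{dual LPP time},
\[
L_{i,j}:=L(1,1;i,j) \qquad\text{and}\qquad L^*_{i,j}:=L(i,1;1,j)\,.
\]
Both are set to $0$ if $i=0$ or $j=0$. Looking at the last step of a path, one finds
\begin{equation}
\label{eq:rec}
L_{i,j}=\max(L_{i-1,j},L_{i,j-1})+X_{i,j}\,.
\end{equation}
For exponential weights of rate $1$, the \emph{point-to-line} and \emph{line-to-line} vectors are
\[
\bm V_n:=(L_{n-k,k})_{k=1}^{n-1}\qquad\text{and}\qquad \bm W_n:=(L^*_{n-k,k})_{k=1}^{n-1}\,.
\]

\subsubsection*{The oriented swap process}
In this process~\cite{AHR}, which is needed only in Section~\ref{sec:OSP}, particles $1,\dots,n$ start in increasing order on the sites $1,\dots,n$. There are $n-1$ independent Poisson clocks of rate $1$. When clock $k$ rings, the particles on sites $k$ and $k+1$ are put in decreasing order, if they are not so already. We write $U_n(k)$ for the time of the last swap between these two sites, and $\bm U_n:=(U_n(k))_{k=1}^{n-1}$.

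\subsection{Main results}
\label{subsec:results}

Our purpose is to give a simple proof of the following theorem.

\begin{thm}[{\cite[Theorem~1.1]{BCGR}}]
\label{thm:VW}
For every $n\ge2$, the vectors $\bm V_n$ and $\bm W_n$ have the same law.
\end{thm}

In Section~\ref{sec:LPP} we prove it in the full generality of~\cite[Theorem~2.2]{BCGR}, that is, for the whole border strip of an arbitrary Young diagram and for both geometric and exponential weights (Theorem~\ref{thm:strip}). The idea is as follows. In view of~\eqref{eq:rec}, it is enough to show that, at a corner $(a,b)$ of the diagram, the gap
\[
L^*_{a,b}-\max(L^*_{a-1,b},L^*_{a,b-1})
\]
is distributed as a single weight and is independent of the other dual times on the strip. For geometric weights, this follows from a bijection that raises the gap and the total weight by one and fixes those other times. The bijection adds $+1,-1,+1,\dots,+1$ at the successive turns of the lowest geodesic from $(a,1)$ to $(1,b)$.

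The other identity of~\cite{BCGR} was verified there for $n\le6$, with computer assistance, and conjectured in general. It is now a theorem of Zhang.

\begin{thm}[\cite{Zhang}]
\label{thm:UV}
For every $n\ge2$, the vectors $\bm U_n$ and $\bm V_n$ have the same law.
\end{thm}

Section~\ref{sec:OSP} gives a short proof of this as well. It is a complement, and plays no part in the proof of Theorem~\ref{thm:VW}. Unlike Section~\ref{sec:LPP}, it uses an outside result, the Hecke insertion bijection of~\cite{BKSTY}.

\subsection{Earlier proofs and related constructions}
\label{subsec:earlier}

The proof of Theorem~\ref{thm:VW} in~\cite{BCGR} is a short deduction from substantial input: the RSK and Burge bijections for arbitrary shapes, and a version of Greene's theorem~\cite{Greene} for each, as developed in~\cite{Kra}. The theorem is also an instance of the shift invariance conjectured by Borodin, Gorin and Wheeler~\cite{BGW} and proved by Dauvergne~\cite{Dau}. Dauvergne's results are much more general. His argument uses RSK, Greene's theorem, and the fact that the RSK tableaux encode the passage times across a rectangle. The recent half-space results of Lou~\cite{Lou} rest on the same tools. Section~\ref{sec:LPP} uses no insertion algorithm, growth diagram or family of non-intersecting paths.

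We keep two elementary ideas from~\cite{BCGR}: the probability of a geometric array depends only on its sum, and the exponential case follows by a limit. Our bijection was suggested by asking what happens to the weights when a corner entry of the Burge tableau is raised, although we neither prove nor use such a relation. Changing an array by one unit along an extremal lattice path is an idea of Hillman and Grassl~\cite{HG}, whose algorithm Gansner~\cite{Gansner} related to that of Burge. Their paths are drawn in a reverse plane partition, whereas ours are geodesics of the weights. Moving entries along an extremal monotone chain also recalls the transformation of Backelin, West and Xin~\cite{BWX}.

As for Theorem~\ref{thm:UV}, Bufetov, Gorin and Romik~\cite{BGR} proved that the largest coordinates of the two vectors have the same law. Zhang's proof of the full statement starts from the shift invariance of the colored six-vertex model~\cite{BGW,Gal} and extends it to several times by analyticity and induction. Hecke insertion was applied to random words by Thomas and Yong~\cite{TY}; to our knowledge it has not been used before to find the law of $\bm U_n$.

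\section{A recursion for dual LPP times along border strips}
\label{sec:LPP}

\subsection{Border strips and gaps}
\label{subsec:strips}

Let $\lambda$ be a Young diagram. Its \emph{border strip} is
\[
\B:=\{(i,j)\in\lambda\colon (i+1,j+1)\notin\lambda\}\,,
\]
and its \emph{corners} are the boxes whose removal leaves a Young diagram. We call a random variable $G$ \emph{geometric} if $\P(G=k_0+k)=(1-q)q^k$ for all integers $k\ge0$, where $0<q<1$ and $k_0\in\Z_{\ge0}$.

\begin{thm}[{\cite[Theorem~2.2]{BCGR}}]
\label{thm:strip}
If the weights $(X_{i,j})_{(i,j)\in\lambda}$ are i.i.d.\ geometric or i.i.d.\ exponential, then $L|_\B\eqd L^*|_\B$.
\end{thm}

This contains Theorem~\ref{thm:VW}, because the boxes $(n-k,k)$ lie on the border strip of the staircase $\delta_n:=\{(i,j)\colon i+j\le n\}$.

Fix a corner $(a,b)$ of $\lambda$ and put $\B':=\B\setminus\{(a,b)\}$. The boxes $(a-1,b)$ and $(a,b-1)$ belong to $\B'$ unless they have a zero coordinate. Moreover, every $(i,j)\in\B'$ satisfies
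\begin{equation}
\label{eq:cases}
i<a,\ \ j\ge b \qquad\text{or}\qquad i\ge a,\ \ j<b\,.
\end{equation}
Indeed, $i<a$ and $j<b$ would give $(i+1,j+1)\in\lambda$, while $(a,b)$ is the only box of $\lambda$ with $i\ge a$ and $j\ge b$.

In the rest of this section, a \emph{path} moves by \emph{up} steps $(-1,0)$ and \emph{right} steps $(0,1)$. Each step leads from one diagonal $\{j-i=\text{const}\}$ to the next. We compare paths diagonal by diagonal; one path cannot pass from above another to below it without meeting it.

For an array $x\in\Z^\lambda$ and a set of boxes $\gamma$, let $x(\gamma):=\sum_{v\in\gamma}x_v$. Let $\ell_{i,j}(x)$ be the maximum of $x(\gamma)$ over paths $\gamma$ from $(i,1)$ to $(1,j)$, with $\ell_{i,j}:=0$ if $i=0$ or $j=0$. Thus $L^*_{i,j}=\ell_{i,j}(X)$. The \emph{gap} of $x$ is
\[
\Delta(x):=\ell_{a,b}(x)-\max\big(\ell_{a-1,b}(x),\ell_{a,b-1}(x)\big)\,.
\]
If $x\ge0$ entrywise then $\Delta(x)\ge0$, since a path counted by $\ell_{a-1,b}$ or $\ell_{a,b-1}$ extends to one counted by $\ell_{a,b}$.

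\subsection{Moving weight along a geodesic}
\label{subsec:move}

Let $\pi$ be a path from $(a,1)$ to $(1,b)$. By convention, $\pi$ enters its first box by a right step, from $(a,0)$, and leaves its last box by an up step, to $(0,b)$. Define an array $d_\pi$ which is $+1$ where $\pi$ turns from right to up, $-1$ where $\pi$ turns from up to right, and $0$ elsewhere. For any \emph{segment} $\sigma$ of $\pi$, meaning a non-empty run of consecutive boxes, we have
\begin{equation}
\label{eq:telescope}
d_\pi(\sigma)=\one\{\pi\text{ leaves $\sigma$ by an up step}\}-\one\{\pi\text{ enters $\sigma$ by an up step}\}\,.
\end{equation}
For a single box this is the definition, and in general the sum telescopes. In particular, $d_\pi(\pi)=1$.

A \emph{detour} of $\pi$ is a path of at least three boxes that meets $\pi$ exactly in its own first and last box. It runs either below $\pi$ or above it, and is called \emph{lower} or \emph{upper} accordingly. Its \emph{cost} in $x$ is the amount by which $x(\pi)$ drops when $\pi$ is rerouted along it.

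We call $\pi$ a \emph{geodesic} of $x$ if $x(\pi)=\ell_{a,b}(x)$. Every other path with the same endpoints arises from $\pi$ by a succession of detours, whose costs add up. So $\pi$ is a geodesic if and only if all its detours have non-negative cost. A geodesic is \emph{lowest} if all its lower detours have positive cost, and \emph{highest} if all its upper detours do.

Each $x$ has exactly one lowest and one highest geodesic. For existence, take a geodesic with the largest, respectively smallest, sum of row indices. For uniqueness, note that where two distinct geodesics separate, each supplies a detour of cost zero for the other, one lower and one upper.

\begin{lem}
\label{lem:extremal}
Let $x\in\Z^\lambda$ and $y=x+d_\pi$. Then $\pi$ is the lowest geodesic of $x$ if and only if it is the highest geodesic of $y$.
\end{lem}

\begin{proof}
Let $\sigma$ be the segment of $\pi$ strictly between the endpoints of a detour. In passing from $x$ to $y$, the cost of the detour changes by $d_\pi(\sigma)$. For a lower detour, $\pi$ enters $\sigma$ by an up step and leaves it by a right step, so $d_\pi(\sigma)=-1$ by~\eqref{eq:telescope}. For an upper detour the two steps are exchanged, and $d_\pi(\sigma)=+1$. Hence the lower costs are $\ge1$ and the upper costs are $\ge0$ in $x$ exactly when the lower costs are $\ge0$ and the upper costs are $\ge1$ in $y$.
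\end{proof}

\begin{lem}
\label{lem:cross}
If $\pi$ is a geodesic of both $x$ and $y=x+d_\pi$, then $\ell_{i,j}(y)=\ell_{i,j}(x)$ for all $(i,j)\in\B'$.
\end{lem}

\begin{proof}
Let $\gamma$ be a path from $(i,1)$ to $(1,j)$. Making $\gamma$ follow $\pi$ between their first and last common boxes does not decrease its weight in $x$ or in $y$, because $\pi$ is a geodesic of both. As $d_\pi$ vanishes off $\pi$, it therefore suffices to show that $d_\pi(\sigma)=0$ whenever $\sigma=\gamma\cap\pi$ is a segment. We consider the two cases in~\eqref{eq:cases}.

If $i<a$ and $j\ge b$, prolong $\gamma$ by a right step at each end. It then runs from $(i,0)$ to $(1,j+1)$, while $\pi$ runs from $(a,0)$ to $(0,b)$. So $\gamma$ is above $\pi$ before $\sigma$ and below $\pi$ after $\sigma$. This means that $\pi$ both enters and leaves $\sigma$ by up steps.

If $i\ge a$ and $j<b$, prolong $\gamma$ by an up step at each end, so that it runs from $(i+1,1)$ to $(0,j)$. Now $\gamma$ is below $\pi$ before $\sigma$ and above $\pi$ after $\sigma$, so $\pi$ both enters and leaves $\sigma$ by right steps.

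In either case~\eqref{eq:telescope} gives $d_\pi(\sigma)=0$.
\end{proof}

We now define
\[
Tx:=x+d_\pi\,,\qquad\text{where $\pi$ is the lowest geodesic of $x$.}
\]

\begin{prop}
\label{prop:T}
The map $T$ is a bijection from $\Z_{\ge0}^\lambda$ onto $\{y\in\Z_{\ge0}^\lambda\colon\Delta(y)\ge1\}$. It raises both the gap and the sum of all entries by $1$, and it preserves $\ell_{i,j}$ for every $(i,j)\in\B'$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:extremal}, $T$ is a bijection of $\Z^\lambda$, whose inverse subtracts $d_\pi$ for the highest geodesic $\pi$. Since $\pi$ remains a geodesic and $d_\pi(\pi)=1$, both $\ell_{a,b}$ and the sum of all entries go up by $1$ under $T$. By Lemma~\ref{lem:cross} the values on $\B'$ do not change, so the gap goes up by $1$ too. It remains to show, for $y=Tx=x+d_\pi$, that $x\ge0$ if and only if $y\ge0$ and $\Delta(y)\ge1$.

Suppose $x\ge0$. Then $\Delta(y)=\Delta(x)+1\ge1$. A box $v$ with $d_\pi(v)=-1$ is not an endpoint of $\pi$, by our convention. Replacing it by $v'=v+(1,1)$ is a lower detour, of cost $x_v-x_{v'}\ge1$. Hence $x_v\ge1$ at every such box, and $y\ge0$.

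Suppose $y\ge0$ and $\Delta(y)\ge1$, and let $d_\pi(v)=+1$. If $v$ is not an endpoint of $\pi$, replacing it by $v'=v-(1,1)$ is an upper detour, of cost $y_v-y_{v'}\ge1$. If $v$ is an endpoint, then $\pi\setminus\{v\}$ is empty or is a path counted by $\ell_{a-1,b}$ or $\ell_{a,b-1}$, because $\pi$ turns from right to up at $v$. Then $y_v=\ell_{a,b}(y)-y(\pi\setminus\{v\})\ge\Delta(y)\ge1$. In both cases $y_v\ge1$, so $x\ge0$.
\end{proof}

\begin{ex}
Take $\lambda=(3,3,3)$ and $(a,b)=(3,3)$. With $\pi$ shown in bold,
\[
x=\begin{pmatrix}1&\mathbf2&\mathbf0\\ \mathbf3&\mathbf1&1\\ \mathbf0&1&1\end{pmatrix}
\qquad\longmapsto\qquad
Tx=\begin{pmatrix}1&\mathbf1&\mathbf1\\ \mathbf2&\mathbf2&1\\ \mathbf1&1&1\end{pmatrix}.
\]
Each array has two geodesics; $\pi$ is the lower one for $x$ and the higher one for $Tx$. The border values $(\ell_{3,1},\ell_{3,2},\ell_{3,3},\ell_{2,3},\ell_{1,3})$ change from $(4,6,6,6,3)$ to $(4,6,7,6,3)$.
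\end{ex}

\subsection{Equidistribution by induction on the shape}
\label{subsec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Consider first geometric weights with $k_0=0$, so that $\P(X=x)=(1-q)^{|\lambda|}q^{x(\lambda)}$ for $x\in\Z_{\ge0}^\lambda$. By Proposition~\ref{prop:T}, for every $k\ge0$ and $z\in\Z^{\B'}$,
\[
\P\big(\Delta(X)=k+1,\ L^*|_{\B'}=z\big)=q\,\P\big(\Delta(X)=k,\ L^*|_{\B'}=z\big)\,.
\]
Thus $\Delta(X)$ is independent of $L^*|_{\B'}$ and has the law of $X_{a,b}$.

We now use induction on $|\lambda|$, the empty diagram being trivial. The set $\B'$ is part of the border strip of $\lambda\setminus\{(a,b)\}$. So $L|_{\B'}\eqd L^*|_{\B'}$ by the induction hypothesis, and $L|_{\B'}$ is independent of $X_{a,b}$. Therefore
\[
\big(L|_{\B'},\,X_{a,b}\big)\eqd\big(L^*|_{\B'},\,\Delta(X)\big)\,.
\]
The remaining entries
\[
L_{a,b}=\max(L_{a-1,b},L_{a,b-1})+X_{a,b}\,,\qquad
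L^*_{a,b}=\max(L^*_{a-1,b},L^*_{a,b-1})+\Delta(X)
\]
are the same function of these two pairs. Hence $L|_\B\eqd L^*|_\B$.

Adding $k_0$ to every weight adds $(i+j-1)k_0$ to both $L_{i,j}$ and $L^*_{i,j}$, which settles all geometric laws. If the weights are exponential, then the weights $\lfloor NX_{i,j}\rfloor$ are i.i.d.\ geometric. Their LPP and dual LPP times, divided by $N$, converge pointwise to those of $X$ as $N\to\infty$, and the identity in law passes to the limit.
\end{proof}

\begin{rem}
By~\eqref{eq:telescope}, $d_\pi$ has sum $1$ in row $a$ and in column $b$, and sum $0$ in every other row and column. So if the weights are independent and geometric on $\Z_{\ge0}$ with ratios $q_{i,j}=\alpha_i\beta_j$, then $T$ multiplies probabilities by $q_{a,b}$. The same proof thus covers these inhomogeneous weights, which are also considered in~\cite{Dau}, and in the limit exponential weights of rates $\alpha_i+\beta_j$.
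\end{rem}

\section{From Hecke insertion to the last swap times}
\label{sec:OSP}

In this section we prove Theorem~\ref{thm:UV}. We attach a growing Young diagram to the oriented swap process, obtain from it a recursion for the density of $\bm U_n$, and compare this with the recursion for $\bm V_n$.

\subsection{Words and increasing tableaux}
\label{subsec:hecke}

We record all rings of the clocks, including those that cause no swap, as a word in the letters $1,\dots,n-1$. Let $\equiv$ be the equivalence of words generated by the substitutions
\[
kk\equiv k\,,\qquad klk\equiv lkl\quad(|k-l|=1)\,,\qquad kl\equiv lk\quad(|k-l|\ge2)\,.
\]
Equivalent words act in the same way on the particles. For the middle relation, both sides put three adjacent particles in decreasing order; the other two are clear.

An \emph{increasing tableau} is here a filling $P$ of a Young diagram with letters from $1,\dots,n-1$ that increase strictly along rows and columns. Since $P_{i,j}\ge i+j-1$, its shape lies in $\delta_n$. If the shape contains $(n-k,k)$, then $P_{i,j}=i+j-1$ throughout $[1,n-k]\times[1,k]$. In particular, there is exactly one increasing tableau of shape $\delta_n$. The \emph{row word} of $P$ lists its rows from bottom to top, each from left to right.

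Call a sequence of boxes $(c_1,\dots,c_r)$, with repetitions allowed, \emph{admissible} if for each $s$ the set $\{c_1,\dots,c_s\}$ is a Young diagram having $c_s$ as a corner. Such a sequence is the same as a standard set-valued tableau, with $s$ written in the box $c_s$. We quote Hecke insertion, due to Buch, Kresch, Shimozono, Tamvakis and Yong, in the row convention of~\cite[\S2]{TY}.

\begin{thm}[{\cite[\S3]{BKSTY}}]
\label{thm:hecke}
For each $r\ge0$ there is a bijection $w\mapsto(P(w),c(w))$ from words of length $r$ to pairs consisting of an increasing tableau $P$ and an admissible sequence $(c_1,\dots,c_r)$ such that $P$ has shape $\{c_1,\dots,c_r\}$. The row word of $P(w)$ is equivalent to $w$. If $w'$ is a prefix of $w$, then $c(w')$ is a prefix of $c(w)$.
\end{thm}

Say that a word \emph{completes} $k$ if it brings the particles $1,\dots,n-k$ to the sites $k+1,\dots,n$, in some order. The sum of the labels on sites $1,\dots,k$ increases at each swap between $k$ and $k+1$, is otherwise constant, and eventually attains its largest possible value. So $U_n(k)$ is the first time at which the word of rings completes $k$. The next lemma is a counterpart, for arbitrary words, of~\cite[Proposition~3.3]{BCGR}.

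\begin{lem}
\label{lem:complete}
A word $w$ completes $k$ if and only if the shape of $P(w)$ contains $(n-k,k)$.
\end{lem}

\begin{proof}
We may assume that $w$ is the row word of $P:=P(w)$. Call the particles $1,\dots,n-k$ small and the others large, and forget the labels. A letter $l$ then moves a small particle from site $l$ to site $l+1$ if the latter holds a large one, and otherwise does nothing. Let $(i,j)$ denote the $j$th jump of the $i$th small particle from the left, for $i\le n-k$ and $j\le k$. It takes place at the first letter $i+j-1$ that follows the jumps $(i,j-1)$ and $(i+1,j)$, where indices out of range are ignored.

It follows that $w$ completes $k$ if and only if one can choose, for all these $(i,j)$, a box $f(i,j)$ of $P$ with entry $i+j-1$ that is read after $f(i,j-1)$ and $f(i+1,j)$. Indeed, the jumps themselves provide such a choice. Given any choice, induction shows that jump $(i,j)$ occurs no later than $f(i,j)$.

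If the shape contains $(n-k,k)$, we can take $f(i,j)=(i,j)$. Conversely, suppose $f$ exists. The box $f(i,j)$ is read after $f(i,j-1)$ and has a larger entry, so it lies in a column strictly further right. The box $f(i+1,j)$ is read before $f(i,j)$ and has a larger entry, so it lies in a strictly lower row. Hence $f(n-k,k)$ has row index at least $n-k$ and column index at least $k$, and the shape contains $(n-k,k)$.
\end{proof}

\subsection{Probability densities of the two vectors}
\label{subsec:densities}

Apply Theorem~\ref{thm:hecke} to the word of rings up to each time, and let $\tau_{i,j}$ be the time at which $(i,j)$ enters the shape. By Lemma~\ref{lem:complete}, $U_n(k)=\tau_{n-k,k}$. In particular, $\tau_{i,j}$ is almost surely finite for all $(i,j)\in\delta_n$.

\begin{lem}
\label{lem:density}
The array $(\tau_{i,j})_{(i,j)\in\delta_n}$ has density
\begin{equation}
\label{eq:density}
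\exp\Big\{\sum_{i+j<n}\min(t_{i+1,j},t_{i,j+1})-\sum_{i+j\le n}t_{i,j}\Big\}
\end{equation}
on the set of positive arrays $t$ that increase along rows and columns.
\end{lem}

\begin{proof}
Fix $H>0$. The probability that the rings in $[0,H]$ spell a given word of length $r$, at times $s_1<\dots<s_r$, is $e^{-(n-1)H}\diff s_1\cdots\diff s_r$. Restrict to the event that the shape at time $H$ is $\delta_n$. There is only one increasing tableau of this shape, so the words in question correspond bijectively to the admissible sequences $(c_1,\dots,c_r)$ that fill $\delta_n$.

Assign the time $s_l$ to the box $c_l$ for each $l$, and let $t_{i,j}$ be the first time assigned to $(i,j)$. Admissibility says exactly that $t$ increases along rows and columns, and that any further times assigned to $(i,j)$ lie in the interval $(t_{i,j},t^+_{i,j})$ during which this box is a corner. Here
\[
t^+_{i,j}:=\min(t_{i+1,j},t_{i,j+1})\quad\text{if } i+j<n\,,\qquad t^+_{i,j}:=H\quad\text{if } i+j=n\,.
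\]
Integrating over all finite subsets of an interval of length $u$ gives $\sum_{m\ge0}u^m/m!=e^u$. So the density of $\tau$, on arrays bounded by $H$, is
\[
e^{-(n-1)H}\prod_{(i,j)\in\delta_n}e^{t^+_{i,j}-t_{i,j}}\,.
\]
The $n-1$ corners of $\delta_n$ cancel the first factor, leaving~\eqref{eq:density}. As $H$ is arbitrary, the lemma follows.
\end{proof}

For $v\in\R_{>0}^m$, set $v_0=v_{m+1}=0$ and
\[
|v|:=\sum_{k=1}^m v_k\,,\qquad M^-(v):=\sum_{k=0}^{m}\min(v_k,v_{k+1})\,,\qquad M^+(v):=\sum_{k=0}^{m}\max(v_k,v_{k+1})\,.
\]
Then $M^-(v)+M^+(v)=2|v|$. For $y\in\R_{>0}^{m-1}$, write $y\prec v$ if $y_k<\min(v_k,v_{k+1})$ for $1\le k\le m-1$.

Let $h_n$ and $g_n$ be the densities of $\bm U_n$ and $\bm V_n$, with $h_1=g_1=1$ on the one-point space $\R^0$. If $v$ is the last anti-diagonal of $t$, then~\eqref{eq:density} is $e^{M^-(v)-|v|}$ times the same expression for $\delta_{n-1}$. Hence, for $n\ge2$,
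\begin{equation}
\label{eq:h}
h_n(v)=e^{M^-(v)-|v|}\int_{y\prec v}h_{n-1}(y)\diff y\,.
\end{equation}
On the other hand, as noted in~\cite{BCGR}, the recursion~\eqref{eq:rec} gives
\begin{equation}
\label{eq:g}
g_n(v)=e^{-|v|}\int_{y\prec v}e^{M^+(y)}g_{n-1}(y)\diff y\,.
\end{equation}
We match these by a reflection, namely the piecewise linear Bender--Knuth involution of Kirillov and Berenstein~\cite{KB}.

\begin{proof}[Proof of Theorem~\ref{thm:UV}]
We have $h_1=g_1$ and $h_2(v)=g_2(v)=e^{-v}$. Let $n\ge3$, and assume $h_{n-1}=g_{n-1}$ and $h_{n-2}=g_{n-2}$. We may then expand the integrand of~\eqref{eq:h} using~\eqref{eq:g}, and the integrand of~\eqref{eq:g} using~\eqref{eq:h}:
\begin{align*}
h_n(v)&=e^{-|v|}\iint_{z\prec y\prec v}e^{M^-(v)+M^+(z)-|y|}\,g_{n-2}(z)\diff y\diff z\,,\\
g_n(v)&=e^{-|v|}\iint_{z\prec y\prec v}e^{|y|}\,g_{n-2}(z)\diff y\diff z\,.
\end{align*}
For fixed $z$ and $v$, the coordinates $y_1,\dots,y_{n-2}$ range independently over the intervals $\max(z_{k-1},z_k)<y_k<\min(v_k,v_{k+1})$. Reflecting each interval about its midpoint preserves Lebesgue measure and turns $|y|$ into $M^-(v)+M^+(z)-|y|$. Therefore $h_n=g_n$.
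\end{proof}

\end{document}
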